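# The sharp constants in Erdős Problem #786

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $[x]$ for the set of positive integers up to $x$. A set $A\subseteq\mathbb N$ is *admissible* if any two finite subsets of $A$ with the same product have the same size. Erdős asked how dense such a set can be, both in $[N]$ and in $\mathbb N$. We determine both optimal constants. Put
$$\kappa=\log(1+\sqrt e)-2\int_1^{\sqrt e}\frac{\log t}{1+t}\,dt=0.828499\ldots$$

### Previous results

These are the best results known to me. The history follows Li [Li].

* **Constructions.** Selfridge found admissible sets of density arbitrarily close to $1/e$. Tao found admissible subsets of $[N]$ of size $(\kappa+o(1))N$.
* **Finite sets.** Li proved $|A|<(1-e^{-5000})N$ for large $N$ and, following Tao, conjectured that $\kappa$ is the true constant.
* **Infinite sets.** Gessel bounded the natural density by $7/8$, and Li bounded the upper logarithmic density by $1/2$. Erdős [Er, p. 114] attributed to Ruzsa the assertion that the upper density is less than $1/e$, but no proof has appeared.
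* **Repeated factors.** If the condition is imposed also on products with repetitions, then $A$ lies in a level set $\{f=1\}$ of a completely additive function. Erdős, Ruzsa and Sárközy [ERS] obtained the density bound $1/2$ for such sets. Granville and Soundararajan [GS] proved the Hall–Montgomery conjecture: a completely multiplicative $\pm1$-valued function equals $-1$ on at most $(\kappa+o(1))N$ elements of $[N]$. Li credits Tao with deducing from this the constant $\kappa$ for the variant with repetitions.

### New results

**Theorem 1.** *The largest admissible subset of $[N]$ has size $(\kappa+o(1))N$.*

**Theorem 2.** *Every admissible $A\subseteq\mathbb N$ has upper asymptotic density strictly less than $1/e$. This constant is best possible.*

Theorem 1 rests on two further results. The first describes all admissible sets up to a small error.

**Theorem 3.** *For every admissible $A\subseteq[N]$ there is a completely additive $f:\mathbb N\to\mathbb Q$ such that*
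$$\#\{a\in A:f(a)\ne1\}\ll \frac{N\log\log N}{(\log N)^{1/3}}.$$

The second extends the Granville–Soundararajan bound from the group of order two to all abelian groups.

**Theorem 4.** *Uniformly over all abelian groups $G$, completely additive $f:\mathbb N\to G$, and nonzero $v\in G$,*
$$\#\{n\le N:f(n)=v\}\le(\kappa+o(1))N.$$

For example, a Dirichlet character of any modulus and order takes a given value $\zeta\notin\{0,1\}$ at most $(\kappa+o(1))N$ times on $[N]$.

Applying [GS] directly to $(-1)^{f(n)}$ requires the values of $f$ to have odd denominators, which Theorem 3 does not guarantee. We therefore prove Theorem 4 in full, without using [GS] or Tao's deduction.

### Tools and conventions

The only number-theoretic inputs are Mertens' estimates and the prime number theorem, in the form $\psi(x)=x+O(x/\log^2(2x))$.

Section 3 adapts Hildebrand's use of the dual Turán–Kubilius inequality [Hi], and its conclusion is in the spirit of Ruzsa [Ru]. In Section 6, the averaging inequality, the choice of scale and the use of inclusion–exclusion follow the strategy of [GS].

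Let $\Gamma$ be the multiplicative group of positive rationals. We identify completely additive functions with homomorphisms on $\Gamma$. A *signed product* from $B$ is a finite product $\prod_{b\in B}b^{e_b}$ with $e_b\in\{0,\pm1\}$, and its *degree* is $\sum e_b$. Thus $A$ is admissible exactly when every signed product from $A$ equal to $1$ has degree $0$. The letter $p$ denotes a prime.

## 2. Proof of Theorem 3

We first delete a few elements so that all short relations, even those with repetitions, have degree zero. We then show that only short relations matter. Let $N$ be large and put
$$L=\log N,\quad \varepsilon=L^{-1/3}\log L,\quad Y=N^{1-\varepsilon},\quad k=\lfloor N^{\varepsilon/2}\rfloor,\quad r=\lfloor L^{2/3}/10\rfloor.$$

**Step 1: allowing repetitions.** Delete from $A$ the $O(\varepsilon N)$ elements with a prime factor exceeding $Y$, leaving $A_0$.

Call $B\subseteq A_0$ *dissociated* if its subset products are distinct. These products divide $N!$ and have no prime factor exceeding $Y$. Hence $2^{|B|}\le N^{\pi(Y)}$, and $|B|\ll Y$.

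Successively remove $k$ sets $B_1,\dots,B_k$ from $A_0$, each a maximal dissociated subset of what remains. The remainder $A_1$ satisfies
$$|A\setminus A_1|\ll\varepsilon N+kY\ll\varepsilon N.$$
By maximality, each $a\in A_1$ is a signed product from each $B_i$. By admissibility, this product has degree $1$. It follows that
$$a_1^{e_1}\cdots a_\ell^{e_\ell}=1,\quad a_i\in A_1,\quad e_i=\pm1,\quad \ell\le k\quad\Longrightarrow\quad\sum e_i=0,\tag{1}$$
*even when the $a_i$ are not distinct*. Indeed, replacing $a_i$ by its representation from $B_i$ gives a signed product from $A$ of degree $\sum e_i$.

**Step 2: covering the primes.** Choose independent random integers $d,x\in[N]$ with
$$\mathbb P(d=n)=\frac{\Lambda(n)}{Z_1n},\qquad \mathbb P(x=n)=\frac1{Z_2n},$$
where $\Lambda$ is the von Mangoldt function. The normalising constants satisfy $Z_1,Z_2=L+O(1)$. Since $\sum_{n\mid m}\Lambda(n)=\log m$,
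$$\mathbb P(dx=m)=\frac{\log m}{Z_1Z_2m}\qquad(m\le N).$$
Take independent copies $d_1,\dots,d_r,x_1,\dots,x_r$, and let $S$ be the set of their values. Call $p$ *covered* if $pss'\in A_1$ for some $s,s'\in S$.

Fix $p\le Y$. Put $T=N/p$ and $X=\{m\in\mathbb N:T/L<m\le T,\ pm\in A_1\}$. Then
$$\theta:=\mathbb P(dx\in X)\gg\frac{|X|\log T}{TL^2}.$$
Given either one of $d,x$, the event $dx\in X$ confines the other to an interval whose endpoints have ratio $L$. Its conditional probability is therefore $O((\log L)/L)$.

Consequently $W=\#\{(i,j):d_ix_j\in X\}$ satisfies
$$\mathbb EW=r^2\theta,\qquad \operatorname{Var}W\ll r^2\theta+r^3\theta\frac{\log L}{L}\ll r^2\theta.$$
If $X\ne\emptyset$, Chebyshev's inequality shows that $p$ is uncovered with probability $O(1/(r^2\theta))$.

At most $T/L+|X|$ elements of $A_1$ are divisible by $p$. So the expected number of elements of $A_1$ with an uncovered prime factor is
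$$\ll\sum_{p\le Y}\left(\frac N{pL}+\frac{NL^2}{r^2p\log(N/p)}\right)\ll\frac{N\log L}{L}+\frac{NL\log L}{r^2}\ll\varepsilon N.$$
Here we used $\sum_{p\le Y}1/(p\log(N/p))\ll(\log L)/L$. This follows from Mertens' estimate for $p\le\sqrt N$ and a dyadic decomposition for larger $p$.

Fix an outcome $S$ achieving this bound. Let $A_2$ consist of the elements of $A_1$ all of whose prime factors are covered. Then $|A\setminus A_2|\ll\varepsilon N$.

**Step 3: a linear system in few unknowns.** For each covered $p$, fix $a_p=ps_ps_p'\in A_1$ with $s_p,s'_p\in S$. For $a\in A_2$ put
$$c(a)=\sum_pv_p(a)(\mathbf e_{s_p}+\mathbf e_{s'_p})\in\mathbb Z^S,$$
where the $\mathbf e_s$ are the standard basis vectors. With $\Omega(a)=\sum_p v_p(a)$, we have $\|c(a)\|_1=2\Omega(a)\le3L$ and
$$a^{-1}\prod_pa_p^{v_p(a)}=\prod_{s\in S}s^{c(a)_s}.\tag{2}$$
We claim that some $z\in\mathbb Q^S$ satisfies
$$c(a)\cdot z=\Omega(a)-1\qquad(a\in A_2).\tag{3}$$

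Choose $a^{(1)},\dots,a^{(t)}\in A_2$, with $t\le2r$, whose vectors form a basis of the span of all the $c(a)$. Choose $z$ satisfying their $t$ equations. For any $a^{(0)}\in A_2$, Cramer's rule and Hadamard's inequality give integers $n_0,\dots,n_t$ with
$$n_0\ne0,\qquad |n_i|\le(3L)^{2r},\qquad\sum_{i=0}^tn_ic(a^{(i)})=0.$$
Raise (2) for $a^{(i)}$ to the power $n_i$ and multiply over $i$. The right side becomes $1$. The left side is a product of at most $(2r+1)(3L)^{2r+1}\le k$ elements of $A_1$ and their inverses. By (1),
$$\sum_{i=0}^t n_i\bigl(\Omega(a^{(i)})-1\bigr)=0.$$
Thus (3) holds for $a^{(0)}$ as well, proving the claim.

Define $f(p)=1-z_{s_p}-z_{s'_p}$ for covered $p$, and $f(p)=0$ otherwise. For $a\in A_2$ we get $f(a)=\Omega(a)-c(a)\cdot z=1$. ∎

## 3. A rigidity lemma

The following lemma is used for both Theorem 2 and Theorem 4.

**Lemma 5.** *Let $H\le\Gamma$ be a subgroup, let $N_j\to\infty$, and let $B_j\subseteq\Gamma$. Suppose that*
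$$\frac{|B_j\cap[N_j]|}{N_j}\to\alpha>0,\qquad |B_j\cap qB_j|=o(N_j)\quad\text{for each }q\in\Gamma\setminus H.$$

*(a) There is a subgroup $H'\supseteq H$ such that $H'/H$ is finite and $\sum_{p\notin H'}1/p<\infty$.*

*(b) Suppose also that, for each $q\in H$, we have $qB_j=B_j$ for all large $j$. Then, along a subsequence, $|B_j\cap[tN_j]|/(tN_j)\to\alpha$ for every $t>0$.*

*Proof.* Pass to a subsequence along which
$$d_t(S)=\lim_j\frac{|SB_j\cap[tN_j]|}{tN_j}$$
exists for every finite $S\subset\Gamma$ and every rational $t>0$. It then exists for every real $t>0$. For a coset $g\in\Gamma/H$, put
$$\sigma_t(g)=\sup\{d_t(S):S\subseteq g\text{ finite}\}.$$

If $S,S'$ lie in different cosets, then $|SB_j\cap S'B_j|=o(N_j)$. Hence $\|\sigma_t\|_1\le1$. Counting integers in $(tN_j,t'N_j]$ likewise gives $\|t'\sigma_{t'}-t\sigma_t\|_1\le t'-t$ for $t<t'$. Therefore
$$\|\sigma_{t'}-\sigma_t\|_2\le\|\sigma_{t'}-\sigma_t\|_1\le2|\log(t'/t)|.\tag{4}$$

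On $[tN_j]$ with uniform measure, any fixed finite family of the functions $\sqrt p\,(1_{p\mid n}-1/p)$ is asymptotically orthogonal, with limiting norms at most $1$. Bessel's inequality for the indicator of $SB_j$ gives
$$\sum_p\frac1p\bigl(d_{t/p}(p^{-1}S)-d_t(S)\bigr)^2\le d_t(S).$$
Let $S$ increase to a coset, and then sum over cosets. Writing $(\tau_q\sigma)(g)=\sigma(q^{-1}g)$, we obtain
$$\sum_p\frac1p\|\tau_p\sigma_{t/p}-\sigma_t\|_2^2\le1.\tag{5}$$

The vector $\sigma_1$ is nonzero, since $\sigma_1(H)\ge\alpha$. The inner product $\langle\tau_q\sigma_1,\sigma_1\rangle$ exceeds $\frac12\|\sigma_1\|_2^2$ for only finitely many cosets $qH$. So the stabiliser $H'$ of $\sigma_1$ has $H'/H$ finite, and for some $c>0$,
$$\|\tau_q\sigma_1-\sigma_1\|_2\ge c\qquad(q\notin H').\tag{6}$$
In particular, the orbit of $\sigma_1$ is closed and discrete.

Fix $t,\eta>0$. Call $p$ *good* if both $\|\tau_p\sigma_{1/p}-\sigma_1\|_2$ and $\|\tau_p\sigma_{t/p}-\sigma_t\|_2$ are at most $\eta$. By (5), the other primes have finite reciprocal sum. The primes in each of the intervals
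$$(e^{k\eta},e^{(k+1)\eta}],\qquad(te^{k\eta},te^{(k+1)\eta}]$$
have reciprocal sum asymptotic to $1/k$. So for some $k$ both intervals contain good primes, say $p$ and $p'$ respectively. By (4), $\|\sigma_{1/p}-\sigma_{t/p'}\|_2\le2\eta$, and hence $\|\sigma_t-\tau_{p'/p}\sigma_1\|_2\le4\eta$.

Since $\eta$ is arbitrary, $\sigma_t$ lies in the orbit of $\sigma_1$. The map $t\mapsto\sigma_t$ is continuous and the orbit is discrete, so $\sigma_t=\sigma_1$ for all $t$.

Now (5) and (6) give (a). Under the hypothesis of (b), we have $\sigma_t(H)=d_t(\{1\})$, which gives (b). ∎

## 4. Proof of Theorem 2

We may assume that $A$ has positive upper density.

**Step 1: an additive function.** Let $H$ be the set of $q\in\Gamma$ that are signed products from $A\setminus F$ for *every* finite $F$. Choosing representations with disjoint supports shows that $H$ is a group.

Any two signed products from $A$ representing $q\in H$ have the same degree: compare each, using admissibility, with a third representation disjoint from both. The degree is therefore a homomorphism $H\to\mathbb Z$. Since $\mathbb Q$ is divisible, it extends to a homomorphism $f:\Gamma\to\mathbb Q$. Clearly $f=1$ on $A\cap H$.

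Every coset $qH\ne H$ contains only finitely many elements of $A$. Otherwise, given a finite $F$, we could choose $a\in(A\cap qH)\setminus F$ and represent $q/a$ while avoiding $F\cup\{a\}$. This would give $q\in H$.

**Step 2: almost all of $A$ lies in $H$.** Put $H_0=H\cap\ker f$. If $A\cap qA$ is infinite, then $q$ is a quotient of two arbitrarily large elements of $A$, so $q\in H_0$.

Lemma 5(a) thus applies to $H_0$, with $B_j=A$ and suitable $N_j$. It gives a group $H'$ with $H'/H_0$ finite and $\sum_{p\notin H'}1/p<\infty$. As $\mathbb Q$ is torsion-free, $f$ vanishes on $H'$. Hence
$$\sum_{f(p)\ne0}\frac1p<\infty.\tag{7}$$

For an integer $z\ge2$, exclude the integers divisible by a prime $p>z$ outside $H'$, or by $p^z$ for some $p\le z$. The upper density of the excluded set tends to $0$ as $z\to\infty$. The other integers lie in finitely many cosets of $H'$, hence in finitely many cosets of $H_0$, and so of $H$. By Step 1, they include only finitely many elements of $A\setminus H$.

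Thus $A\setminus H$ has density zero, and it suffices to bound the density of $\{f=1\}$.

**Step 3: the level set.** Let $\xi_p$ be independent random variables with $\mathbb P(\xi_p=k)=(1-1/p)p^{-k}$ for $k\ge0$. By (7) and truncation to finitely many primes, $\{f=1\}$ has density $\mathbb P(W^+-W^-=1)$, where
$$W^\pm=\sum_{\pm f(p)>0}|f(p)|\xi_p.$$
These two variables are independent, nonnegative and almost surely finite. Conditioning on $W^-$, it is enough to prove $\mathbb P(W^+=c)<1/e$ for each $c>0$. We may assume that some $f(p)$ is positive.

The identity $\mathbb E s^{\xi_p}=\exp\sum_{k\ge1}(s^k-1)/(kp^k)$ shows that $W^+$ has the law of $X_1+\dots+X_K$. Here $K$ is Poisson, and the $X_i$ are independent of $K$ and of each other, with common law proportional to
$$\sum_{f(p)>0}\sum_{k\ge1}\frac{\delta_{kf(p)}}{kp^k}.$$
Put $\pi_k=\mathbb P(X_1+\dots+X_k=c)$. The $X_i$ are positive, so $\sum_k\pi_k\le1$. They are not constant, so $\pi_1<1$.

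Whatever the mean of $K$, we have $\mathbb P(K=k)\le e^{-k}k^k/k!$, and this bound decreases for $k\ge1$. Therefore
$$\mathbb P(W^+=c)\le\frac{\pi_1}{e}+\frac{2(1-\pi_1)}{e^2}<\frac1e.$$

**Sharpness (Selfridge).** For a finite set $P$ of primes, the integers with $\sum_{p\in P}v_p(n)=1$ form an admissible set of density $\prod_{p\in P}(1-1/p)\sum_{p\in P}1/p$. This tends to $1/e$ when $\min P\to\infty$ and $\sum_{p\in P}1/p\to1$. ∎

## 5. An inequality for measures

This section contains the optimisation behind Theorem 4. Put $b=e^{-1/2}$ and $U=1+b$.

Let $\mu$ be a measure on $[0,1]$ of total mass $1/2$, with $d\mu\le dt/t$ on $(0,1]$. An atom at $0$ is allowed. Using additive convolution, define
$$I_k(u)=\mu^{*k}((-\infty,u]),\qquad R(u)=\int_1^u\bigl(I_1(u-t)-I_2(u-t)\bigr)\frac{dt}t.$$
Note that $I_{k+1}\le I_k/2$, so $R(u)\ge0$ for $u\ge1$. Set
$$\Phi(u)=\begin{cases}1-I_1(u)+I_2(u),&0<u\le1,\\[2pt]\max\left\{\frac12+I_2(u),\ \frac12+\log u-I_2(u)+\frac23I_3(u)-R(u)\right\},&1<u\le U.\end{cases}$$

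**Lemma 6.** $\displaystyle\int_0^U\Phi(u)\,du\le\kappa U$.

*Proof.* **Step 1: the extremal measure.** Let $\nu$ be the measure $dt/t$ on $[b,1]$, and put $J_k(u)=\nu^{*k}((-\infty,u])$. Then $J_2(u)=0$ for $u\le2b$, while
$$uJ_2'(u)=2\log\frac{u-b}b\qquad(2b\le u\le U).$$
Consequently
$$J_2(U)=2\int_1^{\sqrt e}\frac{\log t}{1+t}\,dt\le\frac2U\int_1^{\sqrt e}\frac{\log t}t\,dt=\frac1{4U}<\frac13\log U,$$
where the last inequality uses $U>1.6$ and $\log1.6>0.47$. Since $J_2$ is a convex function of $\log u$ on this range,
$$J_2(u)\le\tfrac13\log u<\tfrac16\qquad(1\le u\le U).\tag{8}$$

Define $\Phi_*=1-J_1$ on $[0,1]$ and $\Phi_*=\frac12+\log u-J_2$ on $[1,U]$. This function is continuous and $\Phi_*(U)=\kappa$. Also
$$\int_0^Uu\Phi_*'(u)\,du=-(1-b)+b-2b\int_1^{\sqrt e}\log t\,dt=0.$$
Integration by parts gives
$$\int_0^U\Phi_*(u)\,du=\kappa U.\tag{9}$$

**Step 2: comparison.** Put $\Delta_k=I_k-J_k$. The hypotheses on $\mu$ imply that $\Delta_1\ge0$ and that $\Delta_1$ vanishes outside $[0,1]$. Moreover,
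$$\Delta_2(u)=\int\Delta_1(u-t)\,d(\mu+\nu)(t)\ge0.$$
Since $\mu+\nu$ has mass $1$,
$$\int_0^U\Delta_2\le\int_0^U\Delta_1.\tag{10}$$
By (9) and (10), it suffices to prove $\Phi\le\Phi_*-\Delta_1+\Delta_2$ on $(0,U]$.

For $u\le1$ this is an equality. For the first term in the maximum it follows from (8). For the second term it is equivalent to
$$\tfrac23I_3(u)\le2\Delta_2(u)+R(u).\tag{11}$$
Because $\frac23I_3\le\frac13(J_2+\Delta_2)$, inequality (11) holds whenever
$$\Delta_2(u)\ge J_2(u)/5.\tag{12}$$
In particular it holds for $u\le2b$. From now on let $2b<u\le U$, and put $m=I_1(b)$.

**Step 3: a lower bound for $\Delta_2$.** We claim that
$$\Delta_2(u)\ge\tfrac12z^2(1-z)\qquad(0\le z\le m).\tag{13}$$
Write $u=b(1+e^\ell)$, where $0<\ell\le\frac12$, and put $h=\max(\ell,z)\le\frac12$.

Let $T(s)=\inf\{t:I_1(t)\ge s\}$ for $0<s\le\frac12$. Then $T(s)\le be^s$, and $T(s)\le b$ when $s\le z$. Within $(0,\frac12]^2$, consider the symmetric regions
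$$\mathcal D=\{(s,t):T(s)+T(t)\le u\},\qquad\mathcal D_*=\{(s,t):e^s+e^t\le1+e^\ell\}.$$
We have $\mathcal D_*\subseteq\mathcal D$, and their areas are $J_2(u)$ and $I_2(u)$ respectively.

The region $\mathcal D$ contains $(0,z]\times(0,h]$, and hence contains the triangle
$$\mathcal T=\{(s,t):0<s\le z,\ h-e^{-h}s<t\le h\}.$$
On $\mathcal T$ we have $e^s+e^t\ge1+s+e^h(1+t-h)>1+e^h$, so $\mathcal T$ misses $\mathcal D_*$. By symmetry, $\Delta_2(u)$ is at least twice the area of $\mathcal T\cap\{t\ge s\}$.

If $h\ge2z$, this intersection is all of $\mathcal T$, giving $\Delta_2(u)\ge e^{-h}z^2\ge z^2/2$.

If $h<2z$, the intersection contains the interior of the triangle with vertices $(0,h)$, $(z,h)$ and $(z-d,h-d)$, where $d=z/(1+e^h)$. Thus
$$\Delta_2(u)\ge\frac{z^2}{1+e^h}\ge z^2\left(\frac12-\frac h4\right)\ge\frac12z^2(1-z).$$
This proves (13).

**Step 4: proof of (11).** If $m\ge1/3$, then (13) with $z=1/3$ gives $\Delta_2(u)\ge1/27$. By (8), this implies (12).

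Suppose that $m<1/3$. Since $u<3b$, every triple counted by $I_3(u)$ has a coordinate in $[0,b]$. On $(b,1]$ we have $\mu\le\nu$. So, by (8), the triples with exactly one such coordinate contribute at most
$$3\int_{[0,b]}J_2(u-s)\,d\mu(s)\le V,\qquad\text{where }V=\int\log\max(1,u-s)\,d\mu(s).$$
The other triples contribute at most $3m^2(\frac12-m)+m^3$. Using (13) with $z=m$,
$$\tfrac23I_3(u)\le\tfrac23V+m^2-\tfrac43m^3\le\tfrac23V+2\Delta_2(u).$$
For $w\le u-1\le b$ we have $I_2(w)\le I_1(w)^2\le mI_1(w)$. Hence
$$R(u)\ge(1-m)\int_1^uI_1(u-t)\frac{dt}t=(1-m)V\ge\tfrac23V.$$
This proves (11), and with it the lemma. ∎

## 6. Proof of Theorem 4

For a completely additive $f:\mathbb N\to G$, write
$$D(x,g)=\frac1x\#\{n\le x:f(n)=g\},\qquad Q(x)=\max_gD(x,g).$$
Suppose the theorem fails. Then there is a sequence of data $(N,G,v,f)$ with $N\to\infty$, $v\ne0$ and $D(N,v)\to\alpha>\kappa$.

We may assume that **$f$ maximises $D(N,v)$ for the given $N,G,v$**. All limits below are along this sequence, and we pass to subsequences freely. Call $p$ *marked* if $f(p)\ne0$.

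**Step 1: the least marked prime $p_0$ tends to infinity.** By diagonalisation, assume that for each $q\in\Gamma$ the statement $f(q)=0$ is eventually true or eventually false. Let $H$ be the group of $q$ for which it is eventually true. Lemma 5(b), applied to the sets $f^{-1}(v)\subseteq\Gamma$, gives $D(tN,v)\to\alpha$ for every fixed $t>0$.

Suppose that a fixed prime $p$ is eventually marked. For fixed $i\ge0$ and $x=N/p^i$,
$$\begin{aligned}\#\{m\le x:p\nmid m,\ f(m)=v\}&=xD(x,v)-\frac xpD(x/p,v-f(p))\\&\ge x\left(\alpha-\frac{1-\alpha}p-o(1)\right).\end{aligned}$$
Reset $f(p)$ to $0$ and count the integers $p^im$. The new value of $D(N,v)$ has lower limit at least
$$\frac{\alpha-(1-\alpha)/p}{1-1/p}.$$
This exceeds $\alpha$ because $\alpha>1/2$, contradicting maximality. So $p_0\to\infty$.

**Step 2: the critical scale.** Let $y$ be the least marked prime for which
$$\sum_{p\le y,\ p\text{ marked}}\frac1p\ge\frac12-\frac1{\log p_0}.$$
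Every $n$ with $f(n)=v$ has a marked prime factor, and $\alpha>1/2$. Thus $y$ exists and $p_0\le y\le N$. Let $P$ be the set of marked primes up to $y$. Its reciprocal sum is less than $1/2$ and tends to $1/2$.

We claim that every prime $p$ with $\max(N/y,\log p_0)<p\le N$ is marked. Since $N/p<y$, the proportion of $m\in[N/p]$ with a marked prime factor is less than $\frac12-1/\log p_0$. If $p$ were unmarked, fewer than half of its multiples in $[N]$ would therefore have value $v$. After resetting $f(p)$ to $v$, that proportion would be at least
$$\frac12+\frac1{\log p_0}-\frac1p>\frac12.$$
This contradicts maximality and proves the claim.

As $\sum_{p\in P}1/p<1/2$, the claim and Mertens' estimate give $\max(N/y,\log p_0)\ge y^{b-o(1)}$. Since $\log p_0\le\log y$, we conclude that
$$N\ge y^{U-o(1)}.\tag{14}$$

**Step 3: averaging.** The function $C(x)=xQ(x)$ increases by $0$ or $1$ at each positive integer. Write $C(x)=\sum_{m\le x}c_m$ with $c_m\in\{0,1\}$. For every $g\in G$,
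$$\sum_{\substack{n\le x\\f(n)=g}}\log n\le\sum_{d\le x}\Lambda(d)C(x/d)=\sum_{m\le x}c_m\psi(x/m)=x\sum_{m\le x}\frac{c_m}m+O(x).$$
Using $\sum_{n\le x}\log(x/n)\le x$ and partial summation, we obtain
$$Q(x)\le M(x)+O(1/\log x),\qquad\text{where }M(x)=\frac1{\log x}\int_1^xQ(t)\frac{dt}t.$$
The implied constant is absolute. Almost everywhere,
$$xM'(x)=\frac{Q(x)-M(x)}{\log x}\le O(1/\log^2x).$$
Integrating gives $Q(N)\le M(x)+O(1/\log x)$ for $2\le x\le N$. Take $x=\min(N,y^U)$. By (14),
$$\alpha\le\limsup\frac1U\int_0^UQ(y^u)\,du.\tag{15}$$

**Step 4: bounding the integrand.** Along a subsequence, the measures $\sum_{p\in P}p^{-1}\delta_{\log p/\log y}$ converge weakly to a measure $\mu$. By Mertens' estimate, $\mu$ satisfies the hypotheses of Section 5. We use the notation of that section and prove
$$\limsup Q(y^u)\le\Phi(u)\qquad(0<u\le U).\tag{16}$$

Let $K(n)=\#\{p\in P:p\mid n\}$. The functions $I_k$ are continuous on $(0,\infty)$. For any fixed $\eta>0$, uniformly for $x=y^w$ with $\eta\le w\le U$, we have
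$$\frac1x\sum_{n\le x}K(n)=I_1(w)+o(1),\qquad\frac1x\sum_{n\le x}K(n)(K(n)-1)=I_2(w)+o(1).\tag{17}$$
The rounding errors are negligible because only $o(x)$ integers up to $x$ are products of at most two primes. The diagonal terms are negligible because $\sum_{p\in P}p^{-2}\to0$. For the same reason, we may ignore integers divisible by $p^2$ for some $p\in P$.

Let $\tilde f$ be the completely additive function agreeing with $f$ on primes up to $y$ and vanishing on larger primes. Define $\tilde D$ correspondingly. Since $\sum_{p\in P}1/p<1/2$, the most frequent value of $\tilde f$ on every $[x]$ is $0$.

Apart from the ignored integers, $K(n)=1$ implies $\tilde f(n)\ne0$. The inequality $1_{K=1}\ge K-K(K-1)$ and (17) therefore give
$$\tilde D(y^w,0)\le1-I_1(w)+I_2(w)+o(1).\tag{18}$$
As $f=\tilde f$ on $[y]$, this proves (16) for $u\le1$.

Now fix $1<u\le U$ and put $x=y^u<y^2$. An integer up to $x$ has at most one prime factor exceeding $y$, counted with multiplicity. Hence
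$$D(x,g)=\tilde D(x,g)+\sum_{y<p\le x}\frac1p\bigl(D(x/p,g-f(p))-D(x/p,g)\bigr).\tag{19}$$

*The case $g=0$.* Every summand in (19) is nonpositive, since $x/p<y$. By (18),
$$D(x,0)\le\tfrac12+I_2(u)+o(1).\tag{20}$$

*The case $g\ne0$.* By (18) and Mertens' estimate, the sum in (19) is at most
$$\sum_{y<p\le x}\frac{Q(x/p)}p\le\log u-R(u)+o(1).\tag{21}$$
Here the primes with $x/p<y^\eta$ contribute $O(\eta)+o(1)$, and we let $\eta\to0$.

It remains to bound $\tilde D(x,g)$. Every $n$ that it counts has $K(n)\ge1$. Sharing the contribution of $n$ equally among its prime factors in $P$ gives
$$\tilde D(x,g)\le\sum_{p\in P}\frac1p\left(\frac px\sum_{\substack{m\le x/p\\\tilde f(m)=g-f(p)}}\frac1{1+K(m)}\right)+o(1).$$
Write $x/p=y^w$, so that $w\ge u-1>0$. We claim that the expression in parentheses is at most
$$1-I_1(w)+\tfrac23I_2(w)+o(1).\tag{22}$$
If $g-f(p)\ne0$, then $K(m)\ge1$ in the inner sum. The expression is then at most $\frac12\le1-I_1(w)$.

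If $g-f(p)=0$, then $K(m)\ne1$ apart from ignored integers. In this case (22) follows from (17) and the inequality
$$\frac{1_{K\ne1}}{1+K}\le1-K+\frac23K(K-1)\qquad(K=0,1,2,\dots).$$

Summing (22) with weights $1/p$ gives, uniformly for $g\ne0$,
$$\tilde D(x,g)\le\tfrac12-I_2(u)+\tfrac23I_3(u)+o(1).$$
Together with (19), (20) and (21), this proves (16).

**Conclusion.** Since $0\le Q\le1$, the reverse Fatou lemma applies in (15). With (16) and Lemma 6, it gives
$$\alpha\le\frac1U\int_0^U\Phi(u)\,du\le\kappa,$$
a contradiction. ∎

## 7. Proof of Theorem 1

Let $A\subseteq[N]$ be admissible. By Theorem 3, all but $o(N)$ of its elements lie in a level set $\{f=1\}$ of a completely additive $f:\mathbb N\to\mathbb Q$. Theorem 4 gives $|A|\le(\kappa+o(1))N$.

For the lower bound we use Tao's construction. Let $K(n)$ now count, with multiplicity, the prime factors of $n$ exceeding $N^{1/(1+\sqrt e)}$. Since $K$ is completely additive, $\{n\le N:K(n)=1\}$ is admissible. On $[N]$ we have $K\le2$, so $1_{K=1}=K-K(K-1)$. By Mertens' estimate, the density of this set in $[N]$ tends to
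$$\log(1+\sqrt e)-\iint_{\substack{s,t\ge1\\s+t\le1+\sqrt e}}\frac{ds\,dt}{st}=\log(1+\sqrt e)-J_2(U)=\kappa.\qquad∎$$
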